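# Exact entanglement profile after a geometric quench in the XX chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the XX chain after a geometric quench, in which the ground state of a half-chain is released into the vacuum. Working directly on the lattice, we prove a long-time asymptotic formula, including the term of order one, for all Rényi entropies and for the magnetization fluctuations. It holds on every ray inside the front and for any filling up to one half. The profile contains a non-hydrodynamic contribution from the sharp initial wall. As a consequence, neither the ansatz of Gruber and Eisler nor the later prediction of quantum generalized hydrodynamics is asymptotically exact. At the junction we obtain the previously fitted constant in closed form. We also derive the finite-size dependence before reflections, and prove that entropy and fluctuations are proportional up to a finite offset.

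## I. Introduction

Transport from inhomogeneous initial states of integrable chains is well described by generalized hydrodynamics [1]. If the local states have zero entropy density, however, entanglement typically grows only logarithmically and lies beyond this description. The standard tools are then conformal field theory in curved space [2] and its extension, quantum generalized hydrodynamics (QGHD) [3].

A basic example is the geometric quench, where a Fermi sea expands into an empty half-chain. For the half-filled XX chain, the entropy across the junction was studied numerically by Alba and Heidrich-Meisner [4]. Gruber and Eisler [5] proposed a heuristic ansatz for a cut at distance $r=\zeta t$ from the junction. For an infinite chain it reads

$$
S_{\rm ans}=\tfrac14\ln t+\tfrac13\ln(1-\zeta)+\tfrac1{12}\ln(1+\zeta)+\text{const},\tag{1}
$$

with a fitted constant of about $0.44$. They also observed an approximate proportionality between entropy and magnetization fluctuations.

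The most complete analytical treatment so far is due to Scopa, Krajenbrink, Calabrese and Dubail [6], who replaced the wall by an exponential potential and applied QGHD. Their approach has recently been extended to noisy dynamics [7]. On a fixed ray, their Eq. (12) differs from the ansatz only by a constant and by terms that vanish as $t\to\infty$. Microscopic determinant formulas are available for a completely filled half-chain [8], where the initial state has no correlations.

Here we treat the correlated problem without any hydrodynamic assumption. For the von Neumann entropy at half filling we prove

$$
S=\tfrac14\ln t+\tfrac38\ln(1-\zeta)+\tfrac18\ln(1+\zeta)+\sigma(\zeta)+o(1).\tag{2}
$$

The function $\sigma$ is given by a regularized trace of an explicit time-independent operator. It is even and has a finite limit as $\zeta\to\pm1$, so no choice of the constant makes (1) exact. At the junction,

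$$
\sigma(0)=\tfrac34\Upsilon+\tfrac23\ln2-\tfrac{\pi}{8}=0.44066\ldots,\tag{3}
$$

where $\Upsilon=0.495018\ldots$ is the Jin–Korepin constant [9]. This agrees with the fit of Ref. [5]. Our method adapts the separation of singularities known from Toeplitz determinants [10], and uses an inequality of Sobolev [11] to handle the non-smooth entropy function.

Section II introduces the model. The asymptotic formula is stated and proved in Sec. III, and its wall term is analyzed in Sec. IV. Finite chains are treated in Sec. V and fluctuations in Sec. VI. We conclude in Sec. VII, and evaluate two local traces in the Appendix.

## II. Model and setup

The XX chain is equivalent to free fermions with dispersion $-\cos k$. We write one-particle states as $\psi(k)=(2\pi)^{-1/2}\sum_j\psi_je^{-ikj}$. Functions of $k$ act by multiplication, $\chi$ denotes an indicator function, and $X^\perp=1-X$.

Initially the sites $j\le-1$ hold the ground state of an open half-chain with Fermi momentum $0<k_F\le\pi/2$, and the sites $j\ge0$ are empty. Both halves are semi-infinite until Sec. V.

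Let $\Pi$ project on $j\le-1$, and let $R$ be the reflection $j\to-j$, that is $k\to-k$. The sine transform $V=\Pi(1-R)$ maps $L^2(0,\pi)$ unitarily onto the range of $\Pi$. Its kernel, and its action on an even function $u$, are

$$
V(k,q)=\frac{1}{2\pi i}\,\frac{\sin q}{\cos(k+i0)-\cos q},\qquad VuV^*=\Pi(1-R)u\Pi .\tag{4}
$$

The initial correlation matrix is the projection $P=V\chi_\Omega V^*$, with $\Omega=(-k_F,k_F)$.

We let $t\to\infty$ along a ray $r=\zeta t$, with $r$ an integer and $|\zeta|<v_F=\sin k_F$. The time-evolved projection on the subsystem $j\ge r$ is

$$
Q_t=U\Pi^\perp U^*,\qquad U=e^{-it\varphi},\qquad\varphi(k)=\cos k+\zeta k .\tag{5}
$$

The modes faster than the ray fill the arc $I=(k_*,\pi-k_*)$, where $k_*=\arcsin\zeta$.

The quantities of interest have the form [12]

$$
S_f=\operatorname{Tr}f(K_t),\qquad K_t=PQ_tP .\tag{6}
$$

The Rényi entropy of order $\alpha>0$ corresponds to $f(\nu)=\ln[\nu^\alpha+(1-\nu)^\alpha]/(1-\alpha)$, and $S$ to its limit $\alpha\to1$. The magnetization variance $\mathcal F$ corresponds to $f(\nu)=\nu(1-\nu)$.

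More generally, we allow any nonzero $f(\nu)=\Phi(\sqrt{\nu(1-\nu)})$ where $\Phi\ge0$ is even, compactly supported, smooth away from $0$, and

$$
\|\Phi\|_{(\beta)}=\max_{n=0,1,2}\ \sup_{x\neq0}|x|^{n-\beta}|\Phi^{(n)}(x)|<\infty\quad\text{for some }\beta>0 .
$$

For any two projections, the square of $i[P,Q]$ commutes with $P$ and equals $PQP-(PQP)^2$ on its range. Hence

$$
f(PQP)=P\,\Phi(i[P,Q]).\tag{7}
$$

Put $m(s)=f\big(1/(1+e^{2\pi s})\big)$ and $\hat m(\tau)=\frac1{2\pi}\int m(s)e^{is\tau}ds$, and define

$$
c=\hat m(0),\qquad\upsilon=\int_0^\infty\Big[\frac{\hat m(\tau)}{2\sinh(\tau/2)}-c\,\frac{e^{-\tau}}{\tau}\Big]d\tau .\tag{8}
$$

The Rényi entropies have $c=(1+1/\alpha)/24$. For $S$, the integral $4\upsilon$ is precisely the one defining $\Upsilon$ in Ref. [9]. For $\mathcal F$ one has $c=1/4\pi^2$ and $\upsilon=(1+\gamma_E)/4\pi^2$, with $\gamma_E$ Euler's constant.

We need one well-known solvable pair of projections [13]. Let $[x,p]=i$ and $d=(xp+px)/2$. The Mellin transform diagonalizes the compression of $\chi(p>0)$ to either half-line, giving $1/(1+e^{\pm2\pi d})$. Thus

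$$
\Phi\big(i[\chi(x>0),\chi(p>0)]\big)=m(d)=\int\hat m(\tau)e^{-i\tau d}\,d\tau .\tag{9}
$$

Möbius maps preserve Hardy projections and send the half-line to any interval or arc $(a,b)$. Therefore $f(\chi_{(a,b)}\Pi\chi_{(a,b)})$ is a convolution with $\hat m$ in the variable $\ln x$, and

$$
\operatorname{Tr}\,\chi_{(a+\epsilon,b-\epsilon)}\,f(\chi_{(a,b)}\Pi\chi_{(a,b)})=2c\ln(\ell/\epsilon)+O(\epsilon).\tag{10}
$$

Here $\ell$ is the chord length of the arc. The same holds for $\Pi^\perp$, and on the line with $\ell=b-a$.

## III. Entropy profiles

### A. Main result

Introduce the time-independent operator $K=P\chi_IP$ and two narrow windows, one for plane waves and one for standing waves:

$$
E_1=\chi(|k-k_*|<\epsilon),\qquad E_2=V\chi(|q-k_F|<\epsilon)V^* .
$$

We shall prove that $f(K)(1-E_1-E_2)$ is trace class, that the *wall term*

$$
w_f(\zeta)=\lim_{\epsilon\to0}\big[W_\epsilon+2c\ln\epsilon\big],\qquad W_\epsilon=\operatorname{Tr}f(K)(1-E_1-E_2),\tag{11}
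$$

exists, and that

$$
\boxed{\,S_f=c\ln\!\Big[4t^3(v_F-\zeta)^2\cos k_*\,\sin^2\frac{k_F-k_*}{2}\Big]+3\upsilon+w_f(\zeta)+o(1).\,}\tag{12}
$$

The proof shows that all the growth comes from the two windows, where the problem becomes exactly solvable. The rest of the trace converges to two static contributions, located at the wall and at the cut.

### B. Two limiting frames

Let $\mathfrak S$ be the set of operators whose Schatten quasi-norms $\|\cdot\|_q$ are finite for all $q>0$. An integral operator lies in $\mathfrak S$ if one variable ranges over a compact interval and all derivatives of the kernel in that variable are square integrable. In particular, $[g,\Pi]$ and $\Pi Rg\Pi$ lie in $\mathfrak S$ for smooth $g$. So does $K_t$, which makes (6) finite.

Call a bounded family $X_t$ *regular* if $X_t$ and $U^*X_tU$ converge strongly, together with their adjoints. Denote the two limits by $X^w$ (wall) and $X^c$ (cut). Write $X_t\sim0$ if

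$$
X_t=X+UYU^*+N_t,\qquad X,Y\in\mathfrak S,\qquad\|N_t\|_q\to0\ \text{ for all }q>0 .
$$

Write $X_t\approx0$ if such a decomposition holds in trace norm only.

Since $U\to0$ weakly, such a family is regular with $X^w=X$ and $X^c=Y$. Multiplying a Schatten operator by a strongly convergent family gives convergence in the Schatten norm. Both relations are therefore preserved under multiplication by regular families, and

$$
X_t\approx0\quad\Longrightarrow\quad\operatorname{Tr}X_t\to\operatorname{Tr}X^w+\operatorname{Tr}X^c .\tag{13}
$$

The same definitions apply to operators between two spaces, each with its own $U$.

For regular $J$ and regular self-adjoint $A,B$ we claim that

$$
AJ\sim JB\quad\Longrightarrow\quad\Phi(A)J\approx J\Phi(B).\tag{14}
$$

For polynomials this follows from the multiplication property. For general $\Phi$ we use Theorem 2.4 of Ref. [11]: if $0<q<\min(\beta,1)$, then

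$$
\|\Phi(A)J-J\Phi(B)\|_1\le C\,\|\Phi\|_{(\beta)}\,\|J\|^{1-q}\,\|AJ-JB\|_q^q ,\tag{15}
$$

where $C$ depends only on $\beta$, $q$ and the support of $\Phi$.

Fix $0<\beta'<\min(\beta,1)$. Smoothly removing a $\delta$-neighborhood of $0$ changes $\Phi$ by $O(\delta^{\beta-\beta'})$ in $\|\cdot\|_{(\beta')}$. What remains can be approximated in $C^2$, and hence in $\|\cdot\|_{(\beta')}$, by polynomials vanishing at $0$ times a fixed cutoff. By (15), the trace-norm error is small uniformly in $t$. The same bound passes to both strong limits, which proves (14).

If $0\le A,B\le1$, then (14) also holds with $f$ in place of $\Phi$. To see this, apply it to $A-A^2$, $B-B^2$ and the function $\Phi(\sqrt{|x|})$.

We now compute the limits. The matrix elements of $U^*g$ are $\frac1{2\pi}\int g\,e^{it\varphi+ik(j-j')}dk$. Suppose $g$ is smooth and supported in $I$, and $j<0\le j'$. Then the derivative of the phase is at most $-(\delta t+|j-j'|)$ for some $\delta>0$. Repeated integration by parts, and the same argument outside $I$, give

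$$
\|Q_t^\perp g\Pi^\perp\|_q\to0\quad(\operatorname{supp}g\subset I),\qquad\|Q_tg\Pi\|_q\to0\quad(\operatorname{supp}g\cap\bar I=\emptyset).\tag{16}
$$

Applied to vectors, the same estimate gives $Q^w=\Pi^c=\chi_I$. For bounded $u$ it follows that $\|\Pi Ru\Pi U\psi\|\le\|\Pi^\perp u\Pi U\psi\|\to0$. By (4), $VuV^*$ is then regular for even $u$, with cut limit $\chi_Iu$. Consequently

$$
K^w=K,\qquad K^c=\chi_{(k_*,k_F)}\,\Pi^\perp\,\chi_{(k_*,k_F)} .\tag{17}
$$

### C. Contribution outside the windows

For smooth real $g$ we have $[g,Q_t]\sim0$. Equation (4) gives three further relations:

- $Pg\sim\Pi g$ if $\operatorname{supp}g\subset\Omega$;
- $Pg\sim0$ if $\operatorname{supp}g\cap\bar\Omega=\emptyset$;
- $VgV^*\sim\Pi g$ if $g$ is even.

Suppose that $g$ vanishes near $k_*$ and $\pm k_F$. Split it into pieces supported outside $\bar\Omega$, in $(-k_F,k_*)$, and in $(k_*,k_F)$. For the first piece $[P,Q_t]g\sim0$ directly. For the other two, (16) and its adjoint give

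$$
[P,Q_t]g\sim[\Pi,Q_t]g=[\Pi^\perp,Q_t^\perp]g\sim0 .
$$

Then (7), and (14) with $B=0$, yield $f(K_t)g\approx0$.

Now let $u$ be any bounded function vanishing near these three points. Choosing $g$ with $gu=u$, we obtain $f(K_t)u\approx0$. If $u$ is even, we may take $g$ even and also obtain $f(K_t)VuV^*\approx0$.

Finally, take a smooth even $b$ that equals one near $\pm k_F$ and zero near $k_*$, and write

$$
1-E_1-E_2=(1-E_1-b)+(b-VbV^*)+(VbV^*-E_2).
$$

The first and third brackets are of the two types just treated. For the second we use $f(K_t)=f(K_t)\Pi$ and $\Pi b\sim VbV^*$. Hence $f(K_t)(1-E_1-E_2)\approx0$. In particular its wall limit is trace class, and (13), (17) and (10) give

$$
\lim_{t\to\infty}\operatorname{Tr}f(K_t)(1-E_1-E_2)=W_\epsilon+2c\ln\frac{2\sin[(k_F-k_*)/2]}{\epsilon}+O(\epsilon).\tag{18}
$$

### D. Contribution of the windows

Near $k_*$ and $k_F$, respectively, define smooth increasing coordinates by

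$$
\varphi(k)=\varphi(k_*)-\kappa_1^2/2,\qquad\varphi(k)=\varphi(k_F)-\kappa_2 .
$$

Their slopes are $\kappa_1'(k_*)=\sqrt{\cos k_*}$ and $\kappa_2'(k_F)=v_F-\zeta$.

On $L^2(\mathbb R,d\kappa)$ put $y=i\partial_\kappa$ and $\Pi_0=\chi(y<0)$. The two local problems are $K_i=P_iQ_iP_i$, with

$$
\begin{aligned}
P_1&=\chi(y<0),&Q_1&=\chi(y+t\kappa>0),&U&\propto e^{it\kappa^2/2},\\
P_2&=\chi(\kappa<0),&Q_2&=\chi(-t<y<0),&U&\propto e^{it\kappa}.
\end{aligned}\tag{19}
$$

All four projections are regular, by the same non-stationary phase estimate.

Take real smooth functions $g_i$ of small support, equal to one near $0$, and define

$$
(T_i\psi)(k)=\sqrt{\kappa_i'(k)}\;(g_i\psi)(\kappa_i(k)).
$$

Then $UT_i=T_iU$. The kernels of $\Pi$ and $\Pi_0$ share the singularity $\frac i{2\pi}(k-k'+i0)^{-1}$, which a change of coordinate preserves up to a smooth term. The kernel of $\Pi T_i-T_i\Pi_0$ is therefore smooth, and its $k$-derivatives are $O(1/|\kappa|)$ at infinity. Thus

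$$
\Pi T_i-T_i\Pi_0\in\mathfrak S,\qquad Q_tT_i\sim T_i\,U\Pi_0^\perp U^* .\tag{20}
$$

Set $J_1=T_1$ and $J_2=VT_2$, so that $J_i^*J_i=g_i^2$. We claim that both are regular and that

$$
PJ_i\sim J_iP_i,\qquad Q_tJ_i\sim J_iQ_i .\tag{21}
$$

For $i=1$ this follows from (20) and $PT_1\sim\Pi T_1$.

For $i=2$ the first relation is an exact equality. Write $J_2=\Pi T_2-\Pi RT_2$, and choose a smooth $g$ supported near $-k_F$ with $gRT_2=RT_2$. The reflected term is regular with zero cut limit, because

$$
\|\Pi RT_2U\psi\|\le\|\Pi^\perp UT_2\psi\|\to0,\qquad\|g\Pi U\psi\|\to0 .
$$

By (16), $Q_t\Pi RT_2=(Q_tg\Pi+Q_t[\Pi,g])RT_2\sim0$. Hence $Q_tJ_2\sim Q_t\Pi T_2\sim T_2Q_2$. Moreover,

$$
(J_2-T_2)\Pi_0=-(1+\Pi R)\,\Pi^\perp T_2\Pi_0\in\mathfrak S .
$$

Since $Q_2=\Pi_0Q_2$, this gives $T_2Q_2\sim J_2Q_2$ and completes the proof of (21).

It now follows from (14) that $D_i=J_i^*f(K_t)J_i-g_i^2f(K_i)\approx0$. For small $\epsilon$ we have $E_i=J_ie_iJ_i^*$, where $e_i$ is the indicator of the window in the coordinate $\kappa_i$. Therefore

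$$
\operatorname{Tr}f(K_t)E_i-\operatorname{Tr}e_if(K_i)e_i\ \xrightarrow{\,t\to\infty\,}\ \operatorname{Tr}e_i(D_i^w+D_i^c)e_i\ \xrightarrow{\,\epsilon\to0\,}\ 0 .\tag{22}
$$

The local traces are computed in the Appendix. With $\chi_a=\chi(|\kappa|<a)$, they are

$$
\begin{aligned}
\operatorname{Tr}\chi_af(K_1)\chi_a&=c\ln(ta^2)+\upsilon+o(1),\\
\operatorname{Tr}\chi_af(K_2)\chi_a&=2c\ln(ta)+2\upsilon+o(1).
\end{aligned}\tag{23}
$$

Each $e_i$ lies between two symmetric windows with $a=\kappa_i'\epsilon\,(1+O(\epsilon))$. Since $f\ge0$, (23) applies to $e_i$ with an extra error $O(\epsilon)$.

Adding (18), (22) and (23) gives (12) with $W_\epsilon+2c\ln\epsilon$ in place of $w_f$. The upper limit of the error as $t\to\infty$ tends to zero with $\epsilon$. Because $S_f$ does not depend on $\epsilon$, the quantity $W_\epsilon+2c\ln\epsilon$ is Cauchy as $\epsilon\to0$. This proves both (11) and (12).

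## IV. The wall term

### A. Symmetry and edge behavior

Complex conjugation in position space fixes $P$ and $E_2$. It turns $\chi_I$ and $E_1$ for the ray $\zeta$ into $1-\chi_I$ and $E_1$ for the ray $-\zeta$. Since $f(\nu)=f(1-\nu)$, the function $w_f$ is even.

Now let $k_F=\pi/2$ and $\eta=\arccos\zeta\to0$, so that $I=(\frac\pi2-\eta,\frac\pi2+\eta)$. With $Y=(\frac\pi4,\frac{3\pi}4)$, consider on $L^2(\mathbb R)$ the operators

$$
B=\chi_YV\chi_{(0,\pi/2)},\qquad B_0=\chi_Y\Pi_0\chi_{(-\infty,\pi/2)} .
$$

Their singularities cancel by (4), so $B-B_0\in\mathfrak S$. In the standing-wave basis,

$$
W_\epsilon=\operatorname{Tr}f(B^*\chi_IB)\,\big[1-B^*E_1B-\chi(|q-\tfrac\pi2|<\epsilon)\big].
$$

Let $W^0_\epsilon$ be the same expression with $B_0$. As $\epsilon\to0$, $E_1(B-B_0)$ vanishes in trace norm and the square bracket tends strongly to one. Hence

$$
W_\epsilon-W_\epsilon^0\to\operatorname{Tr}\big[f(B^*\chi_IB)-f(B_0^*\chi_IB_0)\big].
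$$

The right-hand side vanishes as $\eta\to0$ by (15), because $\|\chi_I(B-B_0)\|_q\to0$.

Dilations about $\pi/2$ commute with $\Pi_0$, so $W_\epsilon^0$ depends only on $\epsilon/\eta$. Inserting this in (11) gives $w_f=2c\ln\eta+\text{const}+o(1)$. By evenness,

$$
w_f(\zeta)=c\ln(1-\zeta^2)+\text{const}+o(1),\qquad\zeta\to\pm1 .\tag{24}
$$

At half filling the argument of the logarithm in (12) is $2t^3(1-\zeta)^3\sqrt{1-\zeta^2}$. This proves (2), with

$$
\sigma(\zeta)=w_S(\zeta)-\tfrac1{12}\ln(1-\zeta^2)+\tfrac1{12}\ln2+\tfrac34\Upsilon .
$$

Near both edges we therefore have

$$
\lim_{t\to\infty}(S-S_{\rm ans})=\tfrac1{24}\ln(1-\zeta^2)+O(1),\tag{25}
$$

which is unbounded. The same conclusion applies to the QGHD formula [6]. The small coefficient presumably explains why the discrepancy was not noticed in the numerical data.

### B. Value at the junction

For $\zeta=0$ we have $I=(0,\pi)$. Let $e$ project on the site $j=0$, and put $\Sigma=\Pi-R\Pi R=2\Pi+e-1$.

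For $\psi\in L^2(0,\pi)$ one has $2V\psi=\psi_o+\Sigma\psi_o$, where $\psi_o=(1-R)\psi$ is odd and $\Sigma\psi_o$ is even. Both have squared norm $2\|\psi\|^2$. Since $\Sigma R$ is anti-Hermitian,

$$
\|\chi_IV\psi\|^2=\tfrac12\|\psi\|^2+\tfrac12\operatorname{Re}\langle\psi,\Sigma\psi_o\rangle=\langle\psi,(\Pi+\tfrac12e)\psi\rangle .
$$

Thus $V^*KV=\chi(\Pi+\frac12e)\chi$ with $\chi=\chi_{(0,k_F)}$. This is the correlation matrix of a chiral fermion with a half-occupied zero mode, a rank-one problem of the type studied in Ref. [14].

Put $\theta=k_F/2\pi$ and $\mu=e^\lambda-1$. The perturbation determinant

$$
\det\big[(1+\mu\chi(\Pi+ze)\chi)(1+\mu\chi\Pi\chi)^{-1}\big]
$$

is affine in $z$ and equals one at $z=0$. At $z=1$ it is the Schur complement, at the boundary site, of the Toeplitz operator with symbol $1+\mu\chi$. By Szegő's theorem this is the geometric mean $e^{\theta\lambda}$ of the symbol. At $z=\frac12$ the determinant is therefore $(1+e^{\theta\lambda})/2$.

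The spectral shift function is $1/\pi$ times the phase of this expression at $\lambda=2\pi s+i\pi$. Krein's trace formula and an integration by parts give

$$
\Delta_f(\theta)\equiv\operatorname{Tr}\big[f(V^*KV)-f(\chi\Pi\chi)\big]=\int_{-\infty}^\infty\frac{\theta\sin\pi\theta\;m(s)\,ds}{\cosh2\pi\theta s+\cos\pi\theta}.\tag{26}
$$

This holds first for polynomials, and then for all our $f$ by the approximation used for (14). Together with (10) it yields

$$
W_\epsilon=2c\ln\frac{2\sin(k_F/2)}{\epsilon}+\Delta_f(\theta)+\operatorname{Tr}f(K)X_\epsilon+o(1).\tag{27}
$$

Here $X_\epsilon=V\chi_{(0,\epsilon)}V^*-\chi(|k|<\epsilon)$ is the mismatch between the two kinds of window at zero momentum.

To find its contribution we compare with the filled half-chain, $K_\pi=\Pi\chi_I\Pi$. Let $g$ be smooth, supported in $\Omega$, and equal to one near $0$. Both $Kg-gK_\pi$ and $[K_\pi,g]$ lie in $\mathfrak S$, so $[f(K)-f(K_\pi)]g$ is trace class. Also $X_\epsilon\to0$ strongly, and $(1-g)X_\epsilon\to0$ in trace norm by (4). We may thus replace $K$ by $K_\pi$ in the last trace of (27).

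The antiunitary map $\psi_j\to(-1)^j\bar\psi_j$ fixes $K_\pi$ and exchanges the momenta $0$ and $\pi$. The mismatches at these two points therefore contribute equally. Using (26) with $\theta=\frac12$,

$$
\operatorname{Tr}f(K_\pi)\,\chi(\epsilon<|k|<\pi-\epsilon)=2c\ln\frac2\epsilon+\Delta_f(\tfrac12)+2\operatorname{Tr}f(K_\pi)X_\epsilon+o(1).
$$

The left-hand side can also be computed directly. The map $\psi_j\to\bar\psi_{-1-j}$ exchanges $\Pi$ with $\Pi^\perp$ and fixes real functions of $k$. By (7), the left-hand side is then half the corresponding trace of $\Phi(i[\Pi,\chi_I])$. Applying (10) to the two half-circles gives $2c\ln(2/\epsilon)+o(1)$.

The mismatch therefore contributes $-\frac12\Delta_f(\frac12)$, and (12) becomes

$$
S_f\big|_{r=0}=3c\ln t+2c\ln\!\Big[4\sin k_F\sin^2\frac{k_F}2\Big]+3\upsilon+\Delta_f\Big(\frac{k_F}{2\pi}\Big)-\tfrac12\Delta_f(\tfrac12)+o(1).\tag{28}
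$$

To evaluate $\Delta_f$, consider $f_\lambda(\nu)=\ln[1+4\sinh^2(\lambda/2)\,\nu(1-\nu)]$. Multiplying the determinants at $\pm\lambda$ gives $\Delta_{f_\lambda}=2\ln\cosh(\theta\lambda/2)$. The term of order $\lambda^2$ yields $\Delta_{\mathcal F}=\theta^2/4$.

The von Neumann function equals $\int_0^\infty f_\lambda\,d\lambda/[4\sinh^2(\lambda/2)]$, which is a form of the Klich–Levitov relation [15]. Hence

$$
\Delta_S(\theta)=\theta\int_0^\infty\tanh(\theta x)\,(\coth x-1)\,dx .
$$

With $z=e^{-2\theta x}$, the two values needed at half filling are

$$
\Delta_S(\tfrac14)=\int_0^1\frac{z^3\,dz}{(1+z)^2(1+z^2)}=\ln2-\frac14-\frac\pi8,\qquad\Delta_S(\tfrac12)=\int_0^1\frac{z\,dz}{(1+z)^2}=\ln2-\frac12 .
$$

Substituting them in (28) proves (3).

## V. Boundary effects

Consider now an open chain of $L$ sites, with $L/2$ even and the left half at half filling. Let $t\to\infty$ on a fixed ray, with $(t-r)/L\to x>0$. We assume $t+|r|\le(1-\delta)L/2$ for some $\delta>0$, so that the light cone of the cut stays away from the ends. We show that

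$$
S_f^{(L)}-S_f\ \to\ 2c\ln\frac{\sin\pi x}{\pi x}.\tag{29}
$$

The propagator is a Bessel function, exponentially small outside the light cone. The initial projection $P_L$ has rank $L/4$. Replacing the finite-chain evolution by $Q_t$ therefore causes an error that vanishes in every $\|\cdot\|_q$. By (15), it remains to compare $Q_tP_LQ_t$ with $Q_tPQ_t$.

Put $\Lambda=L+2$ and $\omega(z)=1/\sin\pi z-1/(\pi z)$, which is smooth for $|z|<1$. Summing over the standing waves gives, on the left half,

$$
(P_L-P)_{jj'}=\frac1\Lambda\Big[\sin\frac{\pi(j-j')}2\,\omega\Big(\frac{j-j'}\Lambda\Big)-\sin\frac{\pi(j+j')}2\,\omega\Big(\frac{j+j'}\Lambda\Big)\Big].
$$

Multiply the right-hand side by $b(j/\Lambda)b(j'/\Lambda)$, where $b\in C_c^\infty(-\frac12,\frac12)$ equals one for $|z|\le\frac12-\frac\delta4$, and call the result $D_L$. The same Bessel bound shows that $Q_t(P_L-P-\Pi D_L\Pi)Q_t\to0$ in every $\|\cdot\|_q$.

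Next embed the one-particle space in $L^2(\mathbb R)\otimes\mathbb C^2$, using $\kappa=\Lambda(k\mp\pi/2)$ on the two half-circles. By Poisson summation, $D_L$ converges in every $\|\cdot\|_q$ to an operator with a Schwartz kernel. The projections $\Pi$, $P$ and $Q_t$ converge strongly. Since the phase $t\varphi$ becomes linear in $\kappa$, the limit of $Q_t\Pi$ is $\chi(-x<y<0)$ on the right movers and zero on the left movers.

On this interval, $Q_tPQ_t$ and $Q_tP_LQ_t$ thus converge strongly to the kernels

$$
\frac1{2\pi i\,(y-y'-i0)}\qquad\text{and}\qquad\frac1{2i\sin\pi(y-y'-i0)},
$$

and their difference converges in every $\|\cdot\|_q$. The proof of (14), now with a single frame, shows that $S_f^{(L)}-S_f$ tends to the trace of the difference of $f$ evaluated on these two kernels.

The two kernels are the Hardy projections of a line and of a circle of unit circumference, so (10) gives (29). The length $t-r=t(v_F-\zeta)$ in (12) is thereby replaced by the chord $\frac L\pi\sin\frac{\pi(t-r)}L$. This part of the ansatz of Ref. [5] is exact in the stated range.

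## VI. Fluctuations vs. entropy

The coefficients $c$ for $\mathcal F$ and $S$ have the ratio $3/\pi^2$, so the explicit logarithm in (12) cancels from the combination $\mathcal F-3S/\pi^2$. On every ray inside the front, and for all $k_F\le\pi/2$,

$$
\lim_{t\to\infty}\Big(\mathcal F-\frac3{\pi^2}S\Big)=\frac{3(1+\gamma_E-3\Upsilon)}{4\pi^2}+w_{\mathcal F}(\zeta)-\frac3{\pi^2}w_S(\zeta).\tag{30}
$$

This proves, for the XX chain, the leading-order proportionality observed in Ref. [5]. The offset is even in $\zeta$. At half filling it stays finite at the edges, by (24).

At the junction of the half-filled chain, (28) gives

$$
\mathcal F=\frac{3\ln t+3(1+\gamma_E)+2\ln2}{4\pi^2}-\frac1{64}+o(1),\tag{31}
$$

and the offset (30) is approximately $0.0054$. The known ground-state results for an open chain [16] give instead $(1+\gamma_E-3\Upsilon)/2\pi^2\approx0.0047$. The two offsets are different but very close, consistent with the good collapse that Ref. [5] obtained using a single constant.

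## VII. Conclusions

We have derived the entanglement and fluctuation profiles after a geometric quench in the XX chain, with an error that vanishes at long times. The known coefficient of $\ln t$ and the finite-size chord factor are confirmed. The dependence on the ray differs from the earlier predictions, and the constant at the junction is explicit for every Rényi index and every $k_F\le\pi/2$.

The difference originates in the operator $K=P\chi_IP$. It retains the lattice-scale structure of the initial wall, which is lost when the wall is replaced by a slowly varying potential. Our result does not concern QGHD for traps that really are smooth.

Three questions remain open. For general $\zeta$ we have characterized the wall term by the convergent expression (11), but have not found a closed form. Times after the reflections are not covered. Finally, the proof relies on free fermions, and the analogous wall term in the interacting XXZ chain is unknown.

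## Appendix: Calculation of the local traces

Define

$$
N_1(X)=\operatorname{Tr}\chi(t\kappa^2<X)f(K_1),\qquad N_2(X)=\operatorname{Tr}\chi(t|\kappa|<X)f(K_2),
$$

with the cutoffs placed symmetrically. Both functions are nondecreasing, and by scaling they do not depend on $t$. Their Laplace transforms will be expressed through

$$
Z(\delta)=\int_{-\infty}^\infty\frac{\hat m(\tau)\,d\tau}{\sqrt{4\sinh^2(\tau/2)+2i\delta\sinh\tau}},
$$

with the principal square root. The traces below are those of positive operators with continuous kernels, so they are integrals over the diagonal. Interchanging them with the $\tau$ integral is allowed, since the resulting singularity is only $O(|\tau|^{-1/2})$.

For the first problem, $y/\sqrt t$ and $(y+t\kappa)/\sqrt t$ form a canonical pair. By (7) and (9), $f(K_1)=P_1m(d)$. In the variable $\xi=\kappa\sqrt{t/2}$, and after conjugation by a quadratic phase, $d$ is the inverted oscillator $(-\partial_\xi^2-\xi^2)/2$. Mehler's formula gives

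$$
e^{-i\tau d}(\xi,\xi)=(2\pi i\sinh\tau)^{-1/2}\,e^{i\xi^2\tanh(\tau/2)} .
$$

A Gaussian integration yields $\operatorname{Tr}e^{-\delta\xi^2}m(d)=Z(\delta)$. Parity exchanges $P_1$ with $P_1^\perp$ and fixes $d$ and $\xi^2$, so

$$
\int e^{-x/X}dN_1(x)=\tfrac12Z(2/X).\tag{A1}
$$

For the second problem, shift, rescale and reflect $y$ so that the interval is $(-1,1)$ and $P_2$ projects on functions analytic in the upper half-plane. With $a=\cosh(\tau/2)$ and $b=\sinh(\tau/2)$, the flow in (9) becomes

$$
\psi(y)\ \mapsto\ \frac1{by+a}\,\psi\Big(\frac{ay+b}{by+a}\Big).
$$

On the range of $P_2$, the operator $e^{-\delta|\kappa|/2}$ shifts $y$ by $i\delta/2$. Place one such factor on each side of the flow and use Cauchy's formula. The integral over the diagonal is

$$
\frac1{2\pi i}\int\frac{dy}{b\,(y^2-1+\delta^2/4)-i\delta a}=\frac1{\sqrt{(4-\delta^2)\sinh^2(\tau/2)+2i\delta\sinh\tau}} .
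$$

Setting $\delta=2/X$, we obtain

$$
\int e^{-x/X}dN_2(x)=\frac1{\sqrt{1-\delta^2/4}}\;Z\Big(\frac\delta{1-\delta^2/4}\Big).\tag{A2}
$$

To expand $Z$ for $\delta\to0$, split the integral at $|\tau|=\tau_0$. Up to errors that vanish as $\delta\to0$ and then $\tau_0\to0$, the inner part is

$$
c\int_{-\tau_0}^{\tau_0}\frac{d\tau}{\sqrt{\tau^2+2i\delta\tau}}\simeq2c\ln\frac{2\tau_0}\delta .
$$

To the same accuracy, the outer part is $2\upsilon-2c(\gamma_E+\ln\tau_0)$ by (8). Hence

$$
Z(2/X)=2c\,(\ln X-\gamma_E)+2\upsilon+o(1).\tag{A3}
$$

We finally use de Haan's Tauberian theorem [17]. It states that if $N$ is nondecreasing and $\int e^{-x/X}dN(x)=A\ln X+B+o(1)$ with $A>0$, then $N(X)=A(\ln X+\gamma_E)+B+o(1)$. Applied to (A1)–(A3), it gives

$$
N_1(X)=c\ln X+\upsilon+o(1),\qquad N_2(X)=2c\ln X+2\upsilon+o(1),
$$

which is (23).
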